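\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ball}{\mathbb B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\title[Rigidity of CR-volume]{A Short Proof of the Rigidity of CR-Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernstein-Bhattacharya that the CR-volume of a closed horizontal submanifold of an odd-dimensional sphere is achieved, and is minimized exactly by the contact Whitney spheres. The proof rests on one Hessian computation and elementary Morse theory. It makes no use of the curvature of the submanifold and is the same in every dimension.
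\end{abstract}
\maketitle

\section{Introduction}

In \cite{BB}, Bernstein-Bhattacharya developed a CR-geometric counterpart of the conformal volume of Li-Yau \cite{LY}, which had first appeared in their work on complex hyperbolic space \cite{BBHyp}. Their main theorem gives the least possible value of this invariant and identifies the minimizers. The purpose of this article is to give a simpler proof of that theorem.

Let $\Ball\subset\mathbb C^{n+1}$ be the open unit ball and let $Aut_{CR}(\Sph^{2n+1})$ be the group of CR-automorphisms of $\Sph^{2n+1}=\partial\Ball$, that is, of boundary values of biholomorphisms of $\Ball$. A submanifold of $\Sph^{2n+1}$, or an immersion into it, is \emph{horizontal} if it is everywhere tangent to the distribution $\mathcal H$ of complex tangent spaces -- see \eqref{HEqn}. Throughout, manifolds are smooth and non-empty, of dimension $1\leq m\leq n$, and need be neither connected nor orientable. The \emph{CR-volumes} of a horizontal submanifold $\Sigma$ and of a horizontal immersion $\phi:M\to\Sph^{2n+1}$ are
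$$
\lambda_{CR}[\Sigma]=\sup_{\Psi}|\Psi(\Sigma)|\quad\mbox{and}\quad V_{CR}(2n+1,\phi)=\sup_\Psi|M|_{(\Psi\circ\phi)^*g_{\Sph}},
$$
where $\Psi$ ranges over $Aut_{CR}(\Sph^{2n+1})$ and volume is measured with the round metric $g_{\Sph}$. Write $\Sph^m$ for a totally geodesic horizontal $m$-sphere. Its images under $Aut_{CR}(\Sph^{2n+1})$ are the \emph{contact Whitney spheres}.

\begin{thm}[{\cite[Theorem 1.1]{BB}}]\label{MainThm}
Every closed $m$-dimensional horizontal submanifold $\Sigma\subset\Sph^{2n+1}$ satisfies
$$
\lambda_{CR}[\Sigma]\geq\lambda_{CR}[\Sph^m]=|\Sph^m|,
$$
with equality exactly when $\Sigma$ is a contact Whitney sphere. Furthermore, $\lambda_{CR}[\Sigma]=|\Psi(\Sigma)|$ for some $\Psi\in Aut_{CR}(\Sph^{2n+1})$.

If $\phi:M\to\Sph^{2n+1}$ is a horizontal immersion of an $m$-manifold and some point has $k$ preimages, then
$$
V_{CR}(2n+1,\phi)\geq k|\Sph^m|.
$$
\end{thm}

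As in \cite{LY}, the inequalities come from blowing up at a point, and the difficulty lies in the equality case. For $m\geq2$, the proof in \cite{BB}, which is the only one known to us, follows a strategy of Bryant \cite{Bryant}. It computes the subleading term in the volume of the blow-up, normalizes the mean curvature by means of the transformation law for the second fundamental form, and deduces that a minimizer is CR-umbilical. Such submanifolds are then classified using the Codazzi equations and unique continuation. The expansion differs for $m=2$ and $m\geq3$, and curves are handled by another argument.

We use none of these steps. Instead, we regard $|\Psi(\Sigma)|$ as a function $F_\Sigma$ of the point $\Psi^{-1}(0)\in\Ball$. Unless $\Sigma$ is a contact Whitney sphere, an invariant form of the Hessian of $F_\Sigma$ has negative trace on every $(m+1)$-plane. By Morse theory, the superlevel sets of such a function have no homology in degree $m$. However, if $F_\Sigma\leq|\Sph^m|$, then after a small perturbation some superlevel set lies in a tubular neighborhood of $\Sigma$ and carries its fundamental class. This is a contradiction.

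Both ingredients have precedents. The use of partial convexity to bound Morse indices goes back to Andreotti-Frankel \cite{AF} and, for traces on $p$-planes, to Sha \cite{Sha} and Wu \cite{Wu} -- see also \cite{HL}. Closest to our argument is work of Connell-McReynolds-Wang \cite{CMW}, itself inspired by Besson-Courtois-Gallot \cite{BCG}. They estimate partial traces of the Hessian of the potential of a conformal density, and perturb this potential to a proper Morse function in order to bound the cohomological dimension of discrete groups. The sign in \eqref{TraceEqn} below corresponds to the borderline case of their estimate. What we add is that the equality case detects contact Whitney spheres, and that this, together with the boundary values of $F_\Sigma$, yields Theorem \ref{MainThm}. No result of these papers is needed: we quote only textbook facts about automorphisms of the ball \cite{Rudin} and Morse functions \cite{Milnor}.

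\section{Geometric background}

\subsection{Automorphisms of the ball and the sphere}
On $\mathbb C^{n+1}$, let $\ip zw=\sum_j z_j\bar w_j$ be the Hermitian product and $z\cdot w=\re\ip zw$ the Euclidean one. The horizontal space at $z\in\Sph^{2n+1}$ is
\begin{equation}\label{HEqn}
\mathcal H_z=\set{v\in\mathbb C^{n+1}:\ip vz=0}.
\end{equation}
For $b\in\Ball$ we always write $s=\sqrt{1-|b|^2}$, and we set
\begin{equation}\label{PsiEqn}
\Psi_b(z)=\frac{b-sz-(1+s)^{-1}\ip zb\, b}{1-\ip zb}\quad\mbox{and}\quad h_b(z)=\frac{s}{1-\ip zb}.
\end{equation}
By \cite[Theorems 2.2.2 and 2.2.5]{Rudin}, $\Psi_b$ is a biholomorphism of $\Ball$ and an involution of $\bar\Ball$ which exchanges $0$ and $b$ and satisfies
\begin{equation}\label{RudinEqn}
1-\ip{\Psi_b(z)}{\Psi_b(w)}=h_b(z)\overline{h_b(w)}\,(1-\ip zw),
\end{equation}
and any biholomorphism of $\Ball$ taking $b$ to $0$ equals $A\circ\Psi_b$ for a unitary map $A$.

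Let $z\in\Sph^{2n+1}$ and $v\in\mathcal H_z$. Differentiate \eqref{RudinEqn} in the direction $v$, first in $z$ and then also in $w$. Evaluating each time at $w=z$ gives
$$
\ip{D\Psi_b(v)}{\Psi_b(z)}=0\quad\mbox{and}\quad |D\Psi_b(v)|=|h_b(z)||v|.
$$
Thus $\Psi_b$ preserves $\mathcal H$ and stretches horizontal vectors by the factor $|h_b|$.

\subsection{The volume function}
For a closed $m$-dimensional horizontal submanifold $\Sigma$, it follows that $\lambda_{CR}[\Sigma]=\sup_\Ball F_\Sigma$, where $F_\Sigma$ is the smooth function
$$
F_\Sigma(b)=|\Psi_b(\Sigma)|=\int_\Sigma|h_b(z)|^m\,dV(z).
$$
The maps $\Psi_b\circ\Psi_a$ and $\Psi_{\Psi_a(b)}$ both take $\Psi_a(b)$ to $0$, so they differ by a unitary map. Hence,
\begin{equation}\label{EquivEqn}
F_\Sigma\circ\Psi_a=F_{\Psi_a(\Sigma)}\quad\mbox{for all }a\in\Ball.
\end{equation}

A totally geodesic $m$-sphere is the unit sphere of a real $(m+1)$-dimensional subspace $P$. If it is horizontal, then, by \eqref{HEqn}, a Euclidean orthonormal basis of $P$ is also Hermitian orthonormal. All such spheres are therefore unitarily equivalent, and we take $\Sph^m$ to be the unit sphere of $\Real^{m+1}\subset\mathbb C^{n+1}$.

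\begin{lem}\label{SphereLem}
One has $\lambda_{CR}[\Sph^m]=|\Sph^m|$.
\end{lem}
\begin{proof}
Let $b'$ be the Euclidean orthogonal projection of $b\in\Ball$ to $\Real^{m+1}$. Then $|b'|\leq|b|$ and, for $z\in\Sph^m$, $|1-\ip zb|\geq1-z\cdot b=|1-\ip z{b'}|$. Hence $F_{\Sph^m}(b)\leq F_{\Sph^m}(b')$. By \eqref{PsiEqn}, the involution $\Psi_{b'}$ preserves $\Sph^m$, so $F_{\Sph^m}(b')=|\Sph^m|$.
\end{proof}

\section{Partial concavity of the volume function}

Let $P\subset\mathbb C^{n+1}$ be a real $(m+1)$-dimensional subspace with Euclidean orthonormal basis $e_0,\ldots,e_m$. For $f\in C^\infty(\Ball)$ and $a\in\Ball$, set
$$
\Delta_Pf(a)=\sum_{j=0}^m D^2(f\circ\Psi_a)|_0(e_j,e_j).
$$
We call $f$ \emph{strictly $(m+1)$-concave} if $\Delta_Pf(a)<0$ for all $a$ and $P$. Note that $\Delta_Pf(a)$ is linear in $f$ and continuous in $(a,P)$, and that $P$ ranges over a compact Grassmannian.

\subsection{Characterization of contact Whitney spheres}

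\begin{prop}\label{ConcaveProp}
If a closed $m$-dimensional horizontal submanifold $\Sigma$ is not a contact Whitney sphere, then $F_\Sigma$ is strictly $(m+1)$-concave.
\end{prop}
\begin{proof}
For $z\in\Sph^{2n+1}$, Taylor expansion at $b=0$ gives
\begin{align*}
|h_b(z)|^m&=(1-|b|^2)^{\frac m2}\left((1-z\cdot b)^2+(iz\cdot b)^2\right)^{-\frac m2}\\
&=1+m\,z\cdot b+\frac m2\left((m+1)(z\cdot b)^2-(iz\cdot b)^2-|b|^2\right)+O(|b|^3).
\end{align*}
Take the trace of the Hessian on $P$ and integrate over $\Psi_a(\Sigma)$. Writing $v^P$ for the orthogonal projection of $v$ to $P$, we obtain from \eqref{EquivEqn} that
\begin{equation}\label{TraceEqn}
\Delta_PF_\Sigma(a)=-m\int_{\Psi_a(\Sigma)}\left((m+1)\left(1-|z^P|^2\right)+|(iz)^P|^2\right)dV(z).
\end{equation}
This is negative unless $\Psi_a(\Sigma)\subset P$. In that case the closed $m$-manifold $\Psi_a(\Sigma)$ is the whole of the $m$-sphere $P\cap\Sph^{2n+1}$. This sphere is then horizontal as well as totally geodesic, and so $\Sigma$ is a contact Whitney sphere.
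\end{proof}

\subsection{Topology of superlevel sets}
Homology is taken with $\mathbb Z_2$ coefficients. We use the following basic fact \cite[Theorems 3.1, 3.2 and Remark 3.3]{Milnor}. Let $u$ be a Morse function with compact sublevel sets and let $c_1<c_2$ be regular values. Then, up to homotopy equivalence, $\set{u\leq c_2}$ arises from $\set{u\leq c_1}$ by attaching one $j$-cell for each critical point of index $j$ between the two levels. In particular, if no critical point has index $m+1$, then $H_m(\set{u\leq c_1})\to H_m(\set{u\leq c_2})$ is injective.

\begin{lem}\label{MorseLem}
If $f\in C^\infty(\Ball)$ is strictly $(m+1)$-concave and bounded above, then $H_m(\set{f>c})=0$ for every $c\in\Real$.
\end{lem}
\begin{proof}
We perturb $f$ to a proper Morse function. Let $\rho(b)=\log(1-|b|^2)$ and $\ell_v(b)=v\cdot b$. By \eqref{RudinEqn},
$$
\rho(\Psi_a(b))=\rho(a)+\rho(b)-2\log|1-\ip ba|.
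$$
The quadratic term of this at $b=0$ is $\re(\ip ba^2)-|b|^2\leq(a\cdot b)^2-|b|^2$, and so $\Delta_P\rho\leq-2m$. Cauchy's estimate for $\zeta\mapsto\ip{\Psi_a(\zeta e_j)}{v}$ on the unit disk gives $\Delta_P\ell_v\leq2(m+1)|v|$. Hence, for $\delta>0$ and $|v|<\frac12$, the function
$$
g=f+\delta(\rho+\ell_v-1)
$$
is strictly $(m+1)$-concave, is less than $f$, and tends to $-\infty$ at $\partial\Ball$.

Let $Z$ be a singular $m$-cycle in $\set{f>c}$. Fix $\delta$ so small that $g>c$ on the compact support of $Z$ for all $|v|<\frac12$. By Sard's theorem, we may choose $v$ so that $-v$ is a regular value of $\nabla(\delta^{-1}f+\rho)$, which means that $g$ is a Morse function. At a critical point $a$, the Hessian $D^2g|_a$ is congruent to $D^2(g\circ\Psi_a)|_0$, and the latter is not positive definite on any $(m+1)$-plane. Thus every critical point of $-g$ has index at most $m$.

Pick a regular value $c'>c$ of $g$ with $Z$ contained in $\set{g\geq c'}$. As $Z$ bounds in $\Ball$, it bounds in $\set{g\geq c''}$ for some regular value $c''<c'$. Applying the fact above to $u=-g$ shows that $Z$ already bounds in $\set{g\geq c'}\subset\set{f>c}$.
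\end{proof}

\section{The sharp lower bound and its rigidity}

\subsection{Boundary values of the volume function}
We need only the leading order behavior of $F_\Sigma$ near $\partial\Ball$. Recall that stereographic projection gives, for every $s>0$,
\begin{equation}\label{StereoEqn}
\int_{\Real^m}\left(\frac{2s}{s^2+|x|^2}\right)^mdx=|\Sph^m|.
\end{equation}

\begin{lem}\label{UpperLem}
Let $\Sigma$ be a closed $m$-dimensional horizontal submanifold and let $p\in\Sph^{2n+1}$. Then $\limsup_{b\to p}F_\Sigma(b)\leq|\Sph^m|$. If $p\notin\Sigma$, then $\lim_{b\to p}F_\Sigma(b)=0$.
\end{lem}
\begin{proof}
For $|z|=1$, bounding $|1-\ip zb|$ below by its real part gives
\begin{equation}\label{RealPartEqn}
|h_b(z)|\leq\frac{s}{1-z\cdot b}=\frac{2s}{s^2+|z-b|^2}.
\end{equation}
As $b\to p$, this tends to $0$ uniformly outside any neighborhood of $p$, which settles the case $p\notin\Sigma$. If $p\in\Sigma$ and $\epsilon>0$, take a neighborhood $U\subset\Sigma$ of $p$ on which the orthogonal projection $\Pi$ to $T_p\Sigma$ is injective with Jacobian at least $(1+\epsilon)^{-1}$. Since $|z-b|\geq|\Pi z-\Pi b|$, \eqref{RealPartEqn} and \eqref{StereoEqn} give $\int_U|h_b|^m\,dV\leq(1+\epsilon)|\Sph^m|$, while the integral over $\Sigma\setminus U$ tends to $0$.
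\end{proof}

\begin{lem}\label{LowerLem}
Let $\phi:M\to\Sph^{2n+1}$ be a horizontal immersion of an $m$-manifold, which we give the induced metric. If $U$ is an open neighborhood of $q\in M$ and $p=\phi(q)$, then
$$
\liminf_{r\to1^-}\int_U|h_{rp}\circ\phi|^m\,dV\geq|\Sph^m|.
$$
When $U=M$ is a closed manifold, this holds uniformly in $q$.
\end{lem}
\begin{proof}
Let $\gamma$ be the image under $\phi$ of a unit speed geodesic starting at $q$. Then $\gamma(t)-p=t\gamma'(t)+O(t^2)$ and, as $\phi$ is horizontal, $\ip{\gamma'}{\gamma}=0$. Hence,
$$
\frac d{dt}\left(1-\ip\gamma p\right)=\ip{\gamma'}{\gamma-p}=t+O(t^2),\quad\mbox{so}\quad 1-\ip\gamma p=\tfrac12t^2+O(t^3).
$$
Fix $R>0$ and let $s=\sqrt{1-r^2}$. At the point $z=\phi(\exp_q(sy))$, $|y|\leq R$, we get
$$
1-\ip z{rp}=(1-r)+r(1-\ip zp)=\tfrac12s^2(1+|y|^2)+O(s^3),
$$
while $dV=(1+O(s))s^m\,dy$. As $r\to1^-$, the integral over the geodesic ball of radius $sR$ about $q$ therefore tends to $\int_{|y|\leq R}2^m(1+|y|^2)^{-m}\,dy$. Now let $R\to\infty$ and use \eqref{StereoEqn}. When $M$ is closed, its injectivity radius is positive and all error terms are uniform in $q$.
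\end{proof}

\subsection{Rigidity and attainment}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The claim about immersions follows by applying Lemma \ref{LowerLem} to disjoint neighborhoods of the $k$ preimages and adding. If $\Sigma=\Psi(\Sph^m)$ is a contact Whitney sphere, then, by Lemma \ref{SphereLem}, $\lambda_{CR}[\Sigma]=\lambda_{CR}[\Sph^m]=|\Sph^m|$, and $\Psi^{-1}$ achieves this value.

Let $\Sigma$ be any other closed horizontal submanifold. It suffices to prove
\begin{equation}\label{StrictEqn}
\sup_\Ball F_\Sigma>|\Sph^m|.
\end{equation}
Indeed, Lemma \ref{UpperLem} then keeps any maximizing sequence in a compact subset of $\Ball$, and so the supremum is achieved.

Suppose instead that $F_\Sigma\leq|\Sph^m|$. Let $T\subset\mathbb C^{n+1}$ be an open tubular neighborhood of $\Sigma$, with retraction $\pi:T\to\Sigma$. By Lemma \ref{UpperLem},
$$
K=\set{b\in\Ball\setminus T:F_\Sigma(b)\geq\tfrac12|\Sph^m|}
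$$
is a compact subset of $\Ball$. Choose a non-negative $\chi\in C_c^\infty(\Ball)$ equal to $1$ on $K$. By Proposition \ref{ConcaveProp} and the compactness of the support of $\chi$, there is an $\eta\in(0,\frac12|\Sph^m|)$ for which $f=F_\Sigma-\eta\chi$ is still strictly $(m+1)$-concave. By Lemma \ref{MorseLem}, the set
$$
\Omega=\set{f>|\Sph^m|-\eta}\quad\mbox{satisfies}\quad H_m(\Omega)=0.
$$

We have $\Omega\subset T$, because $f\leq|\Sph^m|-\eta$ on $K$ and $f<\frac12|\Sph^m|$ on the rest of $\Ball\setminus T$. Moreover, for $r<1$ close to $1$, the dilate $r\Sigma$ misses the support of $\chi$ and so, by Lemma \ref{LowerLem}, lies in $\Omega$. Taking $r$ closer to $1$ if necessary, we also have $t\Sigma\subset T$ for all $t\in[r,1]$. The composition
$$
\Sigma\xrightarrow{\ p\,\mapsto\, rp\ }\Omega\xrightarrow{\ \pi\ }\Sigma
$$
is then homotopic to the identity through the maps $p\mapsto\pi(tp)$. Hence $H_m(\Sigma)=0$. This is impossible, as a closed $m$-manifold has a non-zero fundamental class with $\mathbb Z_2$ coefficients. This proves \eqref{StrictEqn}, and with it the theorem.
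\end{proof}

\begin{rem}
The function $s/(1-z\cdot b)$ in \eqref{RealPartEqn} is the stretch factor of a M\"obius transformation of $\Sph^{2n+1}$, namely the one obtained by replacing $\ip zb$ with $z\cdot b$ in \eqref{PsiEqn}. Integrating the $m$-th power of \eqref{RealPartEqn} thus shows that $\lambda_{CR}[\Sigma]\leq\lambda_c[\Sigma]$ for every horizontal $\Sigma$, where $\lambda_c$ is the conformal volume. This answers the question, raised in \cite[Remark 4.5]{BB}, of whether $\lambda_c[\Sigma]<\lambda_{CR}[\Sigma]$ can occur.
\end{rem}

\end{document}
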